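\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\re}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\iB}{\mathcal{B}}
\newcommand{\iF}{\mathcal{F}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\iM}{\mathcal{M}}
\newcommand{\iN}{\mathcal{N}}
\newcommand{\iP}{\mathcal{P}}
\newcommand{\iR}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Am}{\mathbb{A}}
\newcommand{\cc}{\mathfrak{c}}
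\newcommand{\pp}{\mathfrak{p}}
\newcommand{\MA}{\mathrm{MA}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\title{How much of Martin's Axiom\\ can a Borel lifting survive?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{Borel lifting} for Lebesgue measure picks a Borel set from each class
of the measure algebra in a way that preserves the Boolean operations. One
exists under the Continuum Hypothesis and in the Cohen model. We prove that one
can also exist when $2^{\aleph_0}=\aleph_2$ and Martin's Axiom holds for all
posets that are $\sigma$-$n$-linked for every $n$. In particular, all cardinals
of Cicho\'n's diagram can be $\aleph_2$. This is the exact threshold in the
linkedness hierarchy: for each fixed $n\ge2$, the axiom $\MA_{\aleph_1}$ for
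$\sigma$-$n$-linked posets rules out Borel liftings. Both results hold for
Baire category as well.

In our model one can also assign $G_\delta$ hulls to all subsets of $[0,1]$
monotonically. Unlike liftings, such hulls are even consistent with Martin's
Axiom for Knaster posets and an arbitrarily large continuum.
\end{abstract}

\section{Introduction}

We begin with the notions needed to state the problem.

\begin{notation}
We write $\iB(X)$ for the Borel subsets of $X$, and $\iB=\iB([0,1])$. The null
and the meager subsets of $[0,1]$ form the ideals $\iN$ and $\iM$. Lebesgue
measure is $\la$, and $\cc=2^{\aleph_0}$. In a poset, smaller conditions are
stronger. The \emph{fibres} of a function are the preimages of points. For
iterated forcing and the cardinals $\pp$, $\add(\iN)$, $\non(\iM)$ see
\cite{BJ}, and for descriptive set theory see \cite{Ke}.
\end{notation}

\begin{definition}
Let $\iI$ be an ideal of a $\sigma$-algebra $\Sigma$ of sets. A \emph{lifting}
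of a subalgebra $C$ of $\Sigma/\iI$ is a Boolean homomorphism
$\rho:C\to\Sigma$ with $\rho(c)\in c$ for every class $c\in C$. A \emph{Borel
lifting for} $\iN$ is a lifting of $\iB/(\iN\cap\iB)$, and similarly for $\iM$.
It is \emph{strong} if $U\su\rho([U])$ for every open set $U$.
\end{definition}

\begin{definition}
A \emph{monotone $G_\delta$ hull operation} assigns to every $A\su[0,1]$ a
$G_\delta$ set $\varphi(A)$, with $A\su\varphi(A)\su[0,1]$ and
$\la(\varphi(A))=\la^*(A)$, so that $A\su A'$ implies
$\varphi(A)\su\varphi(A')$. Monotone Borel hull operations are defined
likewise.
\end{definition}

\begin{definition}
Let $n\ge2$. A subset of a poset is \emph{$n$-linked} if any $n$ of its
elements have a common extension in the poset. A poset is
\emph{$\sigma$-$n$-linked} if it is a countable union of $n$-linked sets, and
\emph{$\om$-linked} if this holds for every $n$. It is \emph{Knaster} if every
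uncountable subset has an uncountable $2$-linked subset. Martin's Axiom for a
class $\Gamma$ of posets is denoted by $\MA(\Gamma)$, and its version for
$\aleph_1$ dense sets by $\MA_{\aleph_1}(\Gamma)$.
\end{definition}

These classes form a hierarchy:
\[
\sigma\text{-centered}\Rightarrow\om\text{-linked}\Rightarrow\dots\Rightarrow
\sigma\text{-}3\text{-linked}\Rightarrow\sigma\text{-}2\text{-linked}
\Rightarrow\text{Knaster}.
\]
Random and amoeba forcing are $\om$-linked. Hence $\MA(\om\text{-linked})$
implies $\pp=\add(\iN)=\cc$, and with it the classical consequences of
Martin's Axiom for the additivity of measure and category.

\begin{question}\label{q:main}
Suppose that the Continuum Hypothesis (CH) fails. Which fragments of Martin's
Axiom are compatible with a Borel lifting, and which with a monotone hull
operation?
\end{question}

\begin{remark}
\mbox{}
\begin{enumerate}
\item Von Neumann and Stone \cite{NS} obtained Borel liftings from CH. Shelah
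\cite{Sh} showed that consistently there are none, and Burke and Shelah
\cite{BS} extended this to linear liftings. Carlson, Frankiewicz and Zbierski
\cite{CFZ} found a Borel lifting after adding $\aleph_2$ Cohen reals to a model
of CH. As far as we know, the published constructions without CH all use the
tight $\sigma$-filtrations that underlie their argument; see \cite{Ge} and
\cite[\S535]{Fr}. Such a filtration gives $\iP(\om)$ the weak Freese--Nation
property, and then $\non(\iM)=\aleph_1$ \cite{FGS}. So that method is
unavailable as soon as $\pp$ or $\add(\iN)$ exceeds $\aleph_1$.

\item Monotone hulls were introduced by Elekes and M\'ath\'e \cite{EM}, with
the lifting problem as one of their motivations. They constructed a monotone
Borel hull operation under CH and showed that the Cohen model has none. They
asked what happens under Martin's Axiom, and whether the hulls can be
$G_\delta$. Positive results without CH are known for hulls of null sets and
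for the category analogue \cite{EM,FRS,RS}, but they do not cover all Lebesgue
measurable sets.
\end{enumerate}
\end{remark}

Here is our answer to Question \ref{q:main}.

\begin{theorem}\label{t:main}
\mbox{}
\begin{enumerate}
\item It is consistent with ZFC that $\cc=\aleph_2$, that
$\MA(\om\text{-linked})$ holds, that $\iN$ and $\iM$ have strong Borel
liftings, and that there is a monotone $G_\delta$ hull operation.
\item For each $n\ge2$, the axiom $\MA_{\aleph_1}(\sigma\text{-}n\text{-linked})$
implies that neither $\iN$ nor $\iM$ has a Borel lifting.
\item Assume GCH and let $\kappa$ be regular and uncountable. In some ccc
extension $\cc=\kappa$, $\MA(\text{Knaster})$ holds, and there is a monotone
$G_\delta$ hull operation.
\end{enumerate}
\end{theorem}

Section \ref{s:no} proves the nonexistence result. Section \ref{s:yes}
constructs the liftings, and Section \ref{s:hull} constructs the hulls and
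completes the proof of Theorem \ref{t:main}. These two sections do not depend
on Section \ref{s:no}. Some remaining questions are listed in Section
\ref{s:end}.

\section{No liftings for a fixed degree of linkedness}\label{s:no}

\begin{theorem}\label{t:no}
Assume $\MA_{\aleph_1}(\sigma\text{-}n\text{-linked})$ for some $n\ge2$. Let
$\iI$ be a proper $\sigma$-ideal of $\iB$ that contains the singletons, and
suppose that $\iB/\iI$ is ccc. Then $\iB/\iI$ has no lifting.
\end{theorem}

The axiom will produce one function with $n+1$ values that disagrees with each
of $\aleph_1$ given functions on an associated set. To get a contradiction we
need functions with which no function of low Borel class can disagree
everywhere. They are supplied by the following ZFC lemma.

\begin{lemma}\label{l:rank}
Let $Z$ be a Cantor space and let $h:\iP(\om)\to\iB(Z)$ be a Boolean
homomorphism whose range $\iR$ contains the clopen sets. Let $2\le k<\om$ and
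$1\le\gamma<\om_1$. Then there is $g:Z\to k$ with fibres in $\iR$ such that
every $f:Z\to k$ with $\Pi^0_\gamma$ fibres agrees with $g$ at some point.
\end{lemma}

Its proof takes some preparation. We first fix a well-founded tree
$T\su\om^{<\om}$ with a rank function. List $\om^{<\om}$ as $(w_m)_{m<\om}$
without repetitions, and list the ordinals $\le\gamma+1$ as
$(\gamma_l)_{l<\om}$, with $\gamma_0=0$. The root has rank $\gamma+1$. Nodes of
rank $0$ are leaves. If $v\in T$ has positive rank, then each child
$w_m=v\cat i$ belongs to $T$, and
\[
\rk(w_m)=\max\{\gamma_l: l\le m,\ \gamma_l<\rk(v)\}.
\]
This guarantees the following.
\begin{equation}\label{e:fin}
\parbox{0.82\textwidth}{For each $\delta$ there are only finitely many pairs
$(v,w)$ such that $w$ is a child of $v$ and $\rk(w)<\delta<\rk(v)$.}
\end{equation}
Let $T^\circ$ be the set of nodes that are not leaves, and identify $Z$ with
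$2^{T\sm T^\circ}$.

Put $Y=2\times\om^T$. A point $y=(y_*,(y_v)_{v\in T})$ of $Y$ and a system of
\emph{keys} $j=(j_v)_{v\in T^\circ}\in(2^\om)^{T^\circ}$ determine a labelling
$\ell=\ell_{j,y}:T\to2$. The root has label $y_*$, and for $v\in T^\circ$
\[
\big(\ell(v\cat i)\big)_{i<\om}=
\begin{cases}
0^\om & \text{if }\ell(v)=1,\\
0^{y_v}\cat1\cat j_v & \text{if }\ell(v)=0.
\end{cases}
\]
Let $z_j(y)\in Z$ be the restriction of $\ell$ to the leaves. Both $\ell_{j,y}$
and $z_j(y)$ are continuous in $(j,y)$. The label of $v$ does not depend on
$j_v$, and if this label is $1$, then no label depends on $j_v$.

Fix $j$ for the moment. A \emph{pattern} $p$ prescribes $y_*$ and the values
$y_v$ for $v\in D$, where the \emph{domain} $D\su T$ is finite, nonempty and
closed under initial segments. The corresponding sets $[p]$ form a base of $Y$.
Let $\partial D$ be the set of nodes outside $D$ whose parent is in $D$. The
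pattern determines the labels $\ell_p(w)$ for $w\in D\cup\partial D$.

Write $p\preceq_\delta q$ if $p$ and $q$ have the same domain $D$, give the same
labels to the leaves in $D$, and every $w\in\partial D$ with
$\ell_p(w)\ne\ell_q(w)$ satisfies one of the following:
\begin{itemize}
\item[(a)] $\ell_p(w)=1$ and $\rk(w)\ge\delta$;
\item[(b)] $\ell_p(w)=0$, $w\in T^\circ$, and all children of $w$ have rank
$\ge\delta$.
\end{itemize}
The next lemma is a retagging argument of the kind used by Steel \cite{St} and
Miller \cite{Mi}.

\begin{lemma}\label{l:retag}
Let $\beta\ge1$, let $p\preceq_\beta q$, and let $A\su Z$ be $\Pi^0_\beta$. If
$z_j^{-1}(A)$ is comeager in $[q]$, then it is comeager in $[p]$.
\end{lemma}

\begin{proof}
We first show that if $\delta<\beta$, $p'$ extends $p$, and $L\su T$ is finite,
then there are $p''$ extending $p'$ and $q'$ extending $q$, with domain
containing $L$, such that $q'\preceq_\delta p''$.

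Let $D$ be the domain of $p$. Extend $p'$ to a pattern $p''$ whose domain $D''$
contains $L$ and every $v$ occurring in \eqref{e:fin} for this $\delta$. We
define $q'$ on $D''\sm D$, treating parents before children. We maintain that
each node $w\notin D$ whose two labels are already determined and differ is of
one of three kinds:
\begin{itemize}
\item[(I)] $\ell_{p''}(w)=1$ and $\rk(w)>\delta$;
\item[(II)] $\ell_{p''}(w)=0$, $w\in T^\circ$, and all children of $w$ have
rank $>\delta$;
\item[(III)] $\ell_{p''}(w)=0$, $\rk(w)\ge\delta$, and $w\notin D''$.
\end{itemize}
At the start this follows from $p\preceq_\beta q$. Consider $v\in D''\sm D$.
If its labels agree, copy the value of $p''$ at $v$; then the labels of its
children agree. If $v$ is of kind (I), its children have $p''$-label $0$. Using
\eqref{e:fin}, let the value of $q'$ at $v$ be an $m$ so large that
$v\cat i\notin D''$ and $\rk(v\cat i)\ge\delta$ for all $i\ge m$. The children
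with different labels are then of kind (III). If $v$ is of kind (II), choose
any value. Its children have $q'$-label $0$, so those with different labels are
of kind (I).

No leaf in $D''$ is of any of the three kinds. A node in $\partial D''$ of kind
(II) or (III) has $q'$-label $1$ and rank $\ge\delta$. A node in
$\partial D''$ of kind (I) has $q'$-label $0$, and its children have rank
$\ge\delta$ by the choice of $D''$. Hence $q'\preceq_\delta p''$.

Now we prove the lemma by induction on $\beta$. Suppose that $z_j^{-1}(A)$ is
not comeager in $[p]$. Then there are $\delta<\beta$, a $\Pi^0_\delta$ set $A'$
disjoint from $A$, and an extension $p'$ of $p$ such that $z_j^{-1}(A')$ is
comeager in $[p']$. Here $\Pi^0_0$ means clopen. If $\delta=0$, let $L$ be a
finite set of leaves that determines $A'$, and otherwise let $L=\emptyset$.
Take $p''$ and $q'$ as above. Then $z_j^{-1}(A')$ is comeager in $[q']$, by the
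induction hypothesis if $\delta\ge1$, and because the labels agree on $L$ if
$\delta=0$. Since $[q']\su[q]$, this is a contradiction.
\end{proof}

We shall choose the keys one by one, each of them generic over sets that depend
on the earlier keys in an arbitrary way. The following lemma makes this
possible. Given $\theta<\om_1$ and $s\in(2^\om)^\beta$ with $\beta\le\theta$,
put $J_s=\{j\in(2^\om)^\theta: j\re\beta=s\}$.

\begin{lemma}\label{l:seq}
Let $\theta<\om_1$. For every $\beta<\theta$ and $s\in(2^\om)^\beta$ let $M(s)$
be a meager subset of the space $J_s$. Then the set of those $j$ for which
$j\notin M(j\re\beta)$ for all $\beta<\theta$ is dense in $(2^\om)^\theta$.
\end{lemma}

\begin{proof}
We use induction on $\theta$, the case $\theta=0$ being trivial. Call a set
\emph{small over} $s$ if its trace on $J_s$ is meager in $J_s$. We claim:
\begin{itemize}
\item[$(*)$] Let $\beta\le\beta'<\theta$ and $s\in(2^\om)^\beta$. Let $N$ be
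small over $s$, and let $U$ be an open set meeting $J_s$. Then $s$ has an
extension $s'\in(2^\om)^{\beta'}$ such that $U$ meets $J_{s'}$, and such that
$N$ and all $M(s'\re\xi)$ with $\beta\le\xi<\beta'$ are small over $s'$.
\end{itemize}
We may assume $\beta<\beta'$. Let $t$ be an extension of $s$ of length
$\xi\in[\beta,\beta')$. By the Kuratowski--Ulam theorem, those extensions of
$t$ of length $\beta'$ over which $M(t)$ is not small form a meager set among
all such extensions. The same holds for $N$ when $t=s$. The extensions $s'$ for
which $U$ meets $J_{s'}$ form a nonempty open set. So $(*)$ follows from the
induction hypothesis, applied to the interval $[\beta,\beta')$.

Let $U$ be a nonempty clopen set. If $\theta=\beta'+1$, apply $(*)$ with
$\beta=0$ and choose $j\in U\cap J_{s'}$ outside the countably many sets
$M(s'\re\xi)$, $\xi\le\beta'$.

If $\theta$ is a limit, take $0=\theta_0<\theta_1<\dots$ converging to
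$\theta$. We construct $s_m\in(2^\om)^{\theta_m}$ with $s_m\su s_{m+1}$, clopen
sets $U=U_0\supseteq U_1\supseteq\dots$, and countable families
$\{\emptyset\}=\iF_0\su\iF_1\su\dots$ of closed sets. We require that $U_m$
meets $J_{s_m}$, that the members of $\iF_m$ are small over $s_m$, and that
they cover $M(s_m\re\xi)\cap J_{s_m}$ for all $\xi<\theta_m$.

At step $m$ we treat one $F\in\iF_m$, with bookkeeping that eventually treats
all members of all the families. As $F\cap J_{s_m}$ is nowhere dense in
$J_{s_m}$, some clopen $U_{m+1}\su U_m\sm F$ meets $J_{s_m}$. Apply $(*)$ with
$N=\bigcup\iF_m$ to get $s_{m+1}$, and add countably many closed nowhere dense
subsets of $J_{s_{m+1}}$ to get $\iF_{m+1}$. By compactness $j=\bigcup_m s_m$
lies in every $U_m$. It therefore avoids all members of $\bigcup_m\iF_m$, and
so all $M(j\re\xi)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:rank}]
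We start with a separation property. If $U=\bigcup_m h(A_m)$ and
$V=\bigcup_m h(B_m)$, then
\begin{equation}\label{e:sep}
\text{some }S\in\iR\text{ contains }U\sm V\text{ and is disjoint from }V\sm U.
\end{equation}
Indeed, let $S=h(E)$, where $E=\bigcup_m(A_m\sm\bigcup_{l\le m}B_l)$, and apply
$h$ to the inclusions $A_m\su E\cup\bigcup_{l\le m}B_l$ and
$E\cap B_m\su\bigcup_{l<m}A_l$. It follows that if $U_0,\dots,U_{r-1}$ are
pairwise disjoint countable unions of members of $\iR$, then some function
$Z\to r$ with fibres in $\iR$ takes the value $i$ on $U_i$ for every $i<r$.

Given keys $j$, we define sets $S_v\in\iR$ intended to recover the labels from
the leaves. For a leaf $v$ put $S_v=\{z:z(v)=1\}$. Well-order $T^\circ$ as
$(v_\beta)_{\beta<\theta}$ so that nodes of smaller rank come first, and view
$j$ as an element of $(2^\om)^\theta$. Suppose that the sets $S_{v\cat i}$ are
defined for $v=v_\beta$. Let $\sigma_v(z)\in2^\om$ be the characteristic
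function of $\{i:z\in S_{v\cat i}\}$. Separating in each coordinate, we get
$G_v:Z\to2^\om$ whose coordinates have fibres in $\iR$ and such that
\[
\sigma_v(z)=0^m\cat1\cat x\quad\text{implies}\quad G_v(z)=x .
\]
Let $S_v$ be given by \eqref{e:sep} for
\[
U=\{z:G_v(z)\ne j_v\}\quad\text{and}\quad V=\bigcup_i S_{v\cat i}.
\]
We make all these choices by fixed choice functions, so that $G_{v_\beta}$
depends only on $j\re\beta$.

For $v=v_\beta$ and $s\in(2^\om)^\beta$, consider the Borel set
\[
E(s)=\{(j,y)\in J_s\times Y:\ \ell_{j,y}(v)=1\text{ and }G_v(z_j(y))=j_v\}.
\]
When $v$ has label $1$, changing $j_v$ does not change $z_j(y)$. So once $y$
and the other keys are fixed, at most one value of $j_v$ gives a point of
$E(s)$. By the Kuratowski--Ulam theorem $E(s)$ is meager, and so is the set
$M(s)$ of those $j\in J_s$ for which the section $E(s)_j$ is nonmeager in $Y$.
Fix $j$ given by Lemma \ref{l:seq}. There is a comeager set $Y_0\su Y$ such
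that for all $y\in Y_0$ and $v\in T^\circ$
\[
\ell_{j,y}(v)=1\quad\text{implies}\quad G_v(z_j(y))\ne j_v .
\]
For $y\in Y_0$ and $z=z_j(y)$, induction on the rank now gives
\begin{equation}\label{e:label}
z\in S_v\iff\ell_{j,y}(v)=1\qquad(v\in T).
\end{equation}
Indeed, assume this for the children of $v$. If $v$ has label $1$, then
$z\in U\sm V$. If it has label $0$, then $\sigma_v(z)=0^{y_v}\cat1\cat j_v$,
so $z\in V\sm U$.

Choose $g:Z\to k$ with fibres in $\iR$ such that $g(z)\equiv m\pmod k$ whenever
$\sigma_\emptyset(z)$ begins with $0^m\cat1$. Let $f:Z\to k$ have
$\Pi^0_\gamma$ fibres. There are $i<k$ and a pattern $q$ with root label $1$
such that $f(z_j(y))=i$ for comeager many $y\in[q]$. By \eqref{e:fin} we can
choose $m\equiv i\pmod k$ so large that the nodes $\langle l\rangle$, $l\ge m$,
have rank $\ge\gamma$ and lie outside the domain of $q$. Let $p$ be obtained
from $q$ by changing the root label to $0$ and the value at the root to $m$.
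Then $p\preceq_\gamma q$. By Lemma \ref{l:retag} there is $y\in[p]\cap Y_0$
with $f(z_j(y))=i$, and by \eqref{e:label} also $g(z_j(y))=i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:no}]
Suppose that $\rho$ is a lifting of $B=\iB/\iI$. This algebra is
$\sigma$-complete and ccc, hence complete.

\emph{Step 1: a homomorphism on a power set.} The union of the sets
$U\mathbin\triangle\rho([U])$ over the rational intervals $U$ belongs to $\iI$,
so its complement contains a Cantor set $P$. The range of the homomorphism
$h:B\to\iB(P)$, $h(b)=\rho(b)\cap P$, contains all clopen subsets of $P$. The
clopen algebra of $P$ is free, so there is a homomorphism $e$ from it to $B$
such that $h\circ e$ is the identity.

Identify $P$ with $(2^\om)^3$, and let $Q\su2^\om$ be the set of eventually zero
sequences. Taking traces on $Q^3$ embeds the clopen algebra in $\iP(Q^3)$. By
Sikorski's extension theorem, $e$ extends to $\iP(Q^3)$. Composing with $h$, we
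get a homomorphism $\Phi:\iP(Q^3)\to\iB((2^\om)^3)$ such that
$\Phi(U\cap Q^3)=U$ for all clopen $U$.

\emph{Step 2: ultrafilters that follow uncountably many branches.} For $s\in Q$
and $a\in2^\om\sm Q$, let $d(s,a)$ be the first place where $s$ and $a$ differ.
For $a,b\in2^\om\sm Q$ put
\[
Z_{a,b}=\big\{z:(a,b,z)\in\Phi(\{(s,t,r):d(s,a)\le d(t,b)\})\big\},
\]
and define $Z'_{a,b}$ in the same way with $\ge$. These two Borel sets cover
$2^\om$. Our axiom implies $\cc>\aleph_1$, so we can argue as in Sierpi\'nski's
characterization of CH. Suppose that for each $a$ the set $Z_{a,b}$ is
uncountable for only countably many $b$. Given $\aleph_1$ many $a$, there is
then a $b$ for which all of the corresponding $Z_{a,b}$ are countable, and
hence all of the corresponding $Z'_{a,b}$ are uncountable. Thus, after
interchanging the first two coordinates if necessary, there are $a$ and
distinct $b_\xi$ $(1\le\xi<\om_1)$ such that $Z_{a,b_\xi}$ contains a Cantor
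set $Z_\xi$.

Let $D=\bigcup_m(2^m\times2^m)$. Define $\pi:Q^3\to D$ by
$\pi(s,t,r)=(t\re m,r\re m)$, where $m=d(s,a)$. For $b,z\in2^\om$ consider the
ultrafilter
\[
u_{b,z}=\{E\su D:(a,b,z)\in\Phi(\pi^{-1}(E))\}.
\]
These ultrafilters have the following properties.
\begin{itemize}
\item[(i)] For every $E\su D$ the set $\{(b,z):E\in u_{b,z}\}$ is Borel.
\item[(ii)] For every $m$ we have $\{(t,r):r\supseteq z\re m\}\in u_{b,z}$.
\item[(iii)] If $z\in Z_\xi$, then $\{(t,r):t\su b_\xi\}\in u_{b_\xi,z}$.
\end{itemize}
For (ii), apply $\Phi$ to the set of triples with $s\supseteq a\re m$ and
$r\supseteq z\re m$. Property (iii) follows from the definition of
$Z_{a,b_\xi}$.

Define a homomorphism $h_\xi:\iP(2^{<\om})\to\iB(Z_\xi)$ by
\[
h_\xi(A)=\{z\in Z_\xi:\{(t,r)\in D:r\in A\}\in u_{b_\xi,z}\}.
\]
By (ii) its range contains the clopen sets. Lemma \ref{l:rank}, with $k=n+1$
and $\gamma=\xi$, gives a function $g_\xi:Z_\xi\to n+1$. Choose
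$e_\xi:2^{<\om}\to n+1$ such that $h_\xi(e_\xi^{-1}(i))=g_\xi^{-1}(i)$ for all
$i\le n$.

\emph{Step 3: the forcing axiom.} We find $f:D\to n+1$ such that for every
$\xi$ and all sufficiently large $l$
\begin{equation}\label{e:avoid}
f(b_\xi\re l,r)\ne e_\xi(r)\quad\text{for all }r\in2^l .
\end{equation}
A condition is a triple $(m,f,F)$, where $f$ maps $\bigcup_{l<m}(2^l\times2^l)$
to $n+1$, and $F$ is a finite set of indices such that each $t\in2^m$ equals
$b_\xi\re m$ for at most $n$ indices $\xi\in F$. A condition $(m',f',F')$
extends it if $m'\ge m$, $f'\supseteq f$, $F'\supseteq F$, and $f'$ satisfies
\eqref{e:avoid} for $\xi\in F$ and $m\le l<m'$.

We can always increase $m$, since at most $n$ of the $n+1$ values are forbidden
at any point. Hence the conditions in which the $b_\xi\re m$, $\xi\in F$, are
distinct form a dense set, and so do the conditions with a given $\xi$ in $F$.
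Any $n$ conditions of the former kind with the same $m$ and $f$ have a common
extension, obtained by joining their sets $F$. So the poset is
$\sigma$-$n$-linked, and a filter meeting $\aleph_1$ dense sets yields $f$.

Let $\hat f(b,z)$ be the unique $i\le n$ with $f^{-1}(i)\in u_{b,z}$. By (i)
there is $\xi$ such that all fibres of $\hat f$ are $\Pi^0_\xi$. By (ii), (iii)
and \eqref{e:avoid}, we have $\hat f(b_\xi,z)\ne g_\xi(z)$ for every
$z\in Z_\xi$. This contradicts the choice of $g_\xi$.
\end{proof}

\section{Liftings in $\om$-linked extensions}\label{s:yes}

The existence theorem is not special to Lebesgue measure, so we state it for
general quotients.

\begin{theorem}\label{t:yes}
Let $V$ satisfy CH, and let $G$ be generic for a finite support iteration
$\PP_{\om_2}$ of $\om$-linked posets of size at most $\aleph_1$. Assume that
$\pp>\aleph_1$ in $V[G]$. Then the following holds in $V[G]$.

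Let $\Sigma$ be a $\sigma$-algebra on a set $X$, and let $\iI$ be a proper
ideal of $\Sigma$ such that any $\aleph_1$ members of $\iI$ are contained in a
single member. If $\Sigma/\iI$ is ccc and has size at most $\aleph_2$, then
every lifting of a countable subalgebra extends to a lifting of $\Sigma/\iI$.
\end{theorem}

We need four lemmas. The first is a form of the argument of von Neumann and
Stone \cite{NS}. Call a family $(F_x)_{x\in X}$ of proper filters on a Boolean
algebra $B$ \emph{measurable} if $\{x:b\in F_x\}\in\Sigma$ for every $b\in B$.

\begin{lemma}\label{l:ns}
If $|B|\le\aleph_1$ and $(F_x)$ is a measurable family of proper filters on
$B$, then there is a homomorphism $H:B\to\Sigma$ such that $b\in F_x$ implies
$x\in H(b)$.
\end{lemma}

\begin{proof}
Write $B=\{b_\xi:\xi<\om_1\}$ and $F^0_x=F_x$. If $\neg b_\xi\in F^\xi_x$, let
$F^{\xi+1}_x=F^\xi_x$. Otherwise let
$F^{\xi+1}_x=\{b:b\vee\neg b_\xi\in F^\xi_x\}$. Take unions at limits. At each
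countable stage we have a measurable family of proper filters. The union of all
$F^\xi_x$ is an ultrafilter, and it contains $b_\xi$ exactly when
$\neg b_\xi\notin F^\xi_x$. So $H(b_\xi)=\{x:\neg b_\xi\notin F^\xi_x\}$ is as
required.
\end{proof}

Let $h:C\to\Sigma$ be a homomorphism on a subalgebra $C$ of $B$. We say that
$(F_x)$ \emph{respects} $h$ if $x\in h(c)$ implies $c\in F_x$. In that case $H$
extends $h$, because $h(c)\su H(c)$ and $h(\neg c)\su H(\neg c)$.

\begin{definition}
A subalgebra $C$ of $B$ with $|C|\le\aleph_1$ is \emph{good} if, for every
subalgebra $B'$ with $C\su B'\su B$ and $|B'|\le\aleph_1$, every homomorphism
$C\to\Sigma$ extends to a homomorphism $B'\to\Sigma$.
\end{definition}

\begin{lemma}\label{l:union}
Countable subalgebras are good. The union of an increasing $\om$-sequence of
good subalgebras is good.
\end{lemma}

\begin{proof}
Let $h:C\to\Sigma$ and $B'$ be given. If $C$ is countable, let $F_x$ be the
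filter on $B'$ generated by $\{c:x\in h(c)\}$. If $C=\bigcup_m C_m$ with $C_m$
good and increasing, extend $h\re C_m$ to $H_m:B'\to\Sigma$, and let $F_x$
consist of those $b$ for which $x\in H_m(b)$ for all but finitely many $m$. In
both cases $(F_x)$ is a measurable family of proper filters that respects $h$,
so Lemma \ref{l:ns} applies.
\end{proof}

The next lemma is the main step. In the Cohen model one uses that the old
elements below a new element form a countably generated ideal. That is false
here. Instead, we approximate the generic filter by a sequence of more and more
linked sets from the smaller model. A connection between $n$-linkedness and the
countable separation of multiple gaps appears in the work of Avil\'es and
Todorcevic \cite{AT}.

\begin{lemma}\label{l:key}
Let $W$ be an inner model of ZFC, let $\QQ$ be $\om$-linked in $W$, and let $g$
be $\QQ$-generic over $W$. Assume $|\QQ|<\pp$. Let $C\in W$ be a Boolean
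algebra that is complete in $W$, and let $B'\in W[g]$ be a Boolean algebra
containing $C$ as a subalgebra. Then every homomorphism $h:C\to\Sigma$ is
respected by a measurable family of proper filters on $B'$.
\end{lemma}

Here $\pp$ is computed in the whole universe, and $h$ and $\Sigma$ need not
belong to $W[g]$.

\begin{proof}
In $W$, write $\QQ=\bigcup_l L_{m,l}$ for each $m\ge2$, where the sets
$L_{m,l}$ are $m$-linked and closed upwards. Since $g$ is a filter, any
finitely many of the sets
\[
\{(m,l):m\ge m_0,\ p\in L_{m,l}\}\qquad(p\in g,\ m_0<\om)
\]
have infinite intersection. There are fewer than $\pp$ of them, so some
infinite set is almost contained in all of them. Enumerating it, we obtain sets
$L_0,L_1,\dots$, each in $W$, such that
\begin{equation}\label{e:approx}
\parbox{0.82\textwidth}{every $p\in g$ lies in almost all $L_i$, and for every
$m$ almost all $L_i$ are $m$-linked.}
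\end{equation}

Take a name for $B'$ that is forced to be a Boolean algebra containing $C$ as a
subalgebra. For each $b\in B'$ fix a name $\dot b\in W$ for $b$, forced to be an
element of this algebra. For $i<\om$ and $k\ge1$, let $A_{i,k}(b)$ be the set of
those $c\in C$ for which there are $p_1,\dots,p_k\in L_i$ such that every
common extension of $p_1,\dots,p_k$ forces $c\le\dot b$. This set belongs to
$W$, so it has a supremum $c_{i,k}(b)$ in $C$. For fixed $k,k'\ge1$, $c\in C$
and $b,b',b''\in B'$, the following hold for almost all $i$.
\begin{itemize}
\item[(i)] If $c\le b$, then $c\le c_{i,1}(b)$.
\item[(ii)] If $b\wedge b'\le b''$, then
$c_{i,k}(b)\wedge c_{i,k'}(b')\le c_{i,k+k'+1}(b'')$.
\item[(iii)] $c_{i,k}(0)=0$.
\end{itemize}
For (i), some $p\in g$ forces $c\le\dot b$, and $p\in L_i$ for almost all $i$.
For (ii), take $p\in g$ forcing $\dot b\wedge\dot b'\le\dot b''$. If $p\in L_i$,
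then the meet of an element of $A_{i,k}(b)$ and an element of $A_{i,k'}(b')$
lies in $A_{i,k+k'+1}(b'')$. Now use the infinite distributive law in $W$. For
(iii), take $p\in g$ forcing that the chosen name for $0$ is zero. If $L_i$
contains $p$ and is $(k+1)$-linked, then $A_{i,k}(0)=\{0\}$.

Define
\[
F_x=\Big\{b\in B':\ x\in\bigcup_{k\ge1}\ \bigcup_{m}\ \bigcap_{i\ge m}
h(c_{i,k}(b))\Big\}.
\]
By (i), the set $F_x$ contains every $c\in C$ with $x\in h(c)$. By (ii), it is
closed under meets and closed upwards. By (iii), it does not contain $0$.
Measurability is clear from the definition.
\end{proof}

\begin{lemma}\label{l:chain}
In the model $V[G]$ of Theorem \ref{t:yes}, every complete ccc Boolean algebra
$B$ of size $\aleph_2$ is the union of a continuous increasing $\om_2$-chain of
good subalgebras.
\end{lemma}

\begin{proof}
We may assume that the underlying sets of the iterands are subsets of $\om_1$.
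Using nice names and CH, we then have $|\PP_\beta|\le\aleph_1$ for
$\beta<\om_2$.

We recall why, for $\alpha<\beta<\om_2$, the quotient
$\{p\in\PP_\beta:p\re\alpha\in G_\alpha\}$ is $\om$-linked in $V[G_\alpha]$. Fix
$n$, and fix names $\dot L_{\xi,l}$ $(l<\om)$ for $n$-linked sets covering the
$\xi$th iterand. For a dense set of conditions $p$ there is a function
$l_p:\supp p\to\om$ such that $p\re\xi$ forces
$p(\xi)\in\dot L_{\xi,l_p(\xi)}$ for all $\xi\in\supp p$. Since
$|\beta|\le\cc$, the product space $\om^\beta$ has a countable dense subset.
Suppose that $n$ such conditions of the quotient have their functions $l_p$
extended by the same member of this subset. Their restrictions to $\alpha$ have
a common extension in $G_\alpha$, and we can continue it to a common extension
of the conditions by choosing names for lower bounds, one coordinate at a time.

Now let $\om_2$ be the underlying set of $B$, and fix a name for $B$ that is
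forced to be a complete ccc algebra on $\om_2$. In $V$ there is a club $E$ of
nonzero ordinals $\alpha<\om_2$ with the following properties.
\begin{itemize}
\item[(i)] Each Boolean operation on ordinals below $\alpha$ has its value
decided, as an ordinal below $\alpha$, by a maximal antichain contained in
$\PP_\alpha$.
\item[(ii)] For every $\beta<\alpha$ and every nice $\PP_\beta$-name for an
$\om$-sequence of ordinals below $\beta$, the Boolean supremum of this sequence
is forced to be an ordinal below $\alpha$.
\end{itemize}
This uses the ccc, and the fact that by CH there are at most $\aleph_1$ names
as in (ii) for each $\beta$.

For $\alpha\in E$, the ordinals below $\alpha$ form a subalgebra $B_\alpha$ of
$B$, and $B_\alpha\in V[G_\alpha]$. Suppose that $\alpha\in E$ has cofinality
$\om_1$. Every $\om$-sequence from $\alpha$ that lies in $V[G_\alpha]$ has a name
as in (ii). So $B_\alpha$ is $\sigma$-complete in $V[G_\alpha]$. It is also ccc
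there, hence complete there. Any subalgebra of $B$ of size at most $\aleph_1$
lies in $B_\beta$ for some $\beta\in E$ above $\alpha$. Lemma \ref{l:key}, with
$W=V[G_\alpha]$ and $W[g]=V[G_\beta]$, and then Lemma \ref{l:ns} show that
$B_\alpha$ is good.

Let $E'$ be the closure in $\om_2$ of the set of points of $E$ of cofinality
$\om_1$. Every other point of $E'$ is the limit of an increasing
$\om$-sequence of such points. By Lemma \ref{l:union}, the chain
$(B_\alpha)_{\alpha\in E'}$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:yes}]
The algebra $B=\Sigma/\iI$ is $\sigma$-complete and ccc, hence complete. It is
the union of a continuous increasing chain of good subalgebras that starts with
the given countable one. If $|B|=\aleph_2$, this follows from Lemmas
\ref{l:union} and \ref{l:chain}, and otherwise a chain with two terms suffices.
We extend the lifting along this chain, taking unions at limits.

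Let $\rho$ be a lifting of a term $C$, and let $B'$ be the next term. Extend
$\rho$ to a homomorphism $H:B'\to\Sigma$. It need not be a lifting, so we use it
only on a member of $\iI$. Choose representatives $r(b)\in b$ for $b\in B'$,
with $r=\rho$ on $C$. There is $N\in\iI$ containing all the sets
\[
r(b\wedge b')\mathbin\triangle\big(r(b)\cap r(b')\big)\quad\text{and}\quad
r(\neg b)\mathbin\triangle\big(X\sm r(b)\big)\qquad(b,b'\in B').
\]
Then $\rho'(b)=(r(b)\sm N)\cup(H(b)\cap N)$ is a lifting of $B'$ that extends
$\rho$.
\end{proof}

\begin{corollary}\label{c:yes}
It is consistent that $\cc=\aleph_2$, $\MA(\om\text{-linked})$ holds, and $\iN$
and $\iM$ have strong Borel liftings.
\end{corollary}

\begin{proof}
Start from GCH and iterate the $\om$-linked posets of size at most $\aleph_1$,
with finite support and the usual bookkeeping, for $\om_2$ steps. Then
$\cc=\aleph_2$. It suffices to verify $\MA_{\aleph_1}(\om\text{-linked})$ for
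posets of size at most $\aleph_1$, as one sees by closing a subset under
witnesses for density and for the compatibility of finite sets. A copy of such
a poset appears in an intermediate model, together with its linked
decompositions and the $\aleph_1$ dense sets. So the axiom holds, and
$\pp=\add(\iN)=\add(\iM)=\aleph_2$. Hence Theorem \ref{t:yes} applies to the
Borel null sets and to the Borel meager sets.

Consider the algebra of subsets of $[0,1]$ generated by the intervals $[0,q)$,
with $0<q<1$ rational. Its nonempty members have nonempty interior, so they are
the values of a lifting of a countable subalgebra of either quotient. Every
open set is a union of such members. Therefore any extension of this lifting to
the whole quotient is strong.
\end{proof}

\section{Monotone hulls in Knaster extensions}\label{s:hull}

We use a variant of amoeba forcing. For a compact set $C\su[0,1]$ of positive
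measure, let $\Am(C)$ consist of the pairs $(K,r)$, where $K\su C$ is compact
and $r$ is a rational number with $0\le r<\la(K)$. Put $(K',r')\le(K,r)$ if
$K'\su K$ and $r'\ge r$.

This poset is $\om$-linked. Indeed, given $(K,r)$ and $n$, there is a finite
union $J$ of rational intervals such that $n\la(J\sm K)<\la(J)-r$, and any $n$
conditions with the same $J$ and $r$ have a common extension. The intersection
of all the compact sets occurring in a generic filter is a nonempty compact
subset of $C$, which we call the \emph{generic set}. It has measure at least $r$
for every $(K,r)$ in the filter. As usual, compact sets are reinterpreted in
larger models by means of their codes.

\begin{theorem}\label{t:hull}
Let $\kappa$ be regular and uncountable, and let $G$ be generic for a finite
support iteration $\PP_\kappa$ of Knaster posets. Suppose that for $\alpha$ in
a set $I\su\kappa$, $I\in V$, the $\alpha$th iterand is $\Am(C_\alpha)$, and that
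every compact subset of $[0,1]$ of positive measure in $V[G]$ is some
$C_\alpha$. Then there is a monotone $G_\delta$ hull operation in $V[G]$.
\end{theorem}

For $\alpha\in I$ let $K_\alpha\su C_\alpha$ be the generic set added at stage
$\alpha$. The theorem rests on one lemma. It is an analogue of the fact that an
unbounded, $<^*$-well-ordered family of increasing functions in $\om^\om$
contains two pointwise comparable members; see \cite{To}.

\begin{lemma}\label{l:nested}
In $V[G]$, every $S\su I$ of order type $\om_1$ contains ordinals
$\alpha<\beta$ with $K_\beta\su K_\alpha$.
\end{lemma}

\begin{proof}
Let $\delta\le\kappa$ have cofinality $\om_1$. We first show that, in
$V[G_\delta]$, every $S\su I\cap\delta$ that is cofinal in $\delta$ contains such
a pair.

Let $p\in\PP_\delta$ force that $\dot S$ is such a set. Fix a continuous
increasing sequence $(\delta_\xi)_{\xi<\om_1}$ cofinal in $\delta$. For each
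$\xi$ choose $p_\xi\le p$ and $\alpha_\xi\ge\delta_\xi$ such that $p_\xi$ forces
$\alpha_\xi\in\dot S$ and $\alpha_\xi\in\supp p_\xi$. After strengthening
$p_\xi$, there are rationals $r$ and $\varepsilon>0$ and a finite union $J$ of
rational intervals such that $\la(J)>r+3\varepsilon$ and $p_\xi\re\alpha_\xi$
forces
\[
p_\xi(\alpha_\xi)=(\dot K^\xi,r)\quad\text{and}\quad
\la(\dot K^\xi\mathbin\triangle J)<\varepsilon .
\]
By Fodor's lemma we can pass to an uncountable set of indices and find
$\gamma<\delta$ such that $\gamma\le\delta_\xi$ and
$\supp p_\xi\cap\delta_\xi\su\gamma$ for all of them. Thinning out further, we
may assume that $r$, $\varepsilon$ and $J$ are constant, and that
$\supp p_\eta\su\delta_\xi$ whenever $\eta<\xi$. By the ccc there are $\eta<\xi$
such that $p_\eta\re\gamma$ and $p_\xi\re\gamma$ have a common extension $q_0$.

Let $q$ agree with $q_0$ below $\gamma$, with $p_\eta$ on
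$[\gamma,\delta_\xi)$, and with $p_\xi$ on $[\delta_\xi,\delta)$, except that
\[
q(\alpha_\eta)=\big(\dot K^\eta,\la(J)-\varepsilon\big),\qquad
q(\alpha_\xi)=\big(\dot K^\xi\cap\dot K_{\alpha_\eta},r\big).
\]
The first pair is forced to extend $p_\eta(\alpha_\eta)$. It ensures that
$K_{\alpha_\eta}\su K^\eta$ and $\la(K_{\alpha_\eta})\ge\la(J)-\varepsilon$, and
therefore
\[
\la(K^\xi\cap K_{\alpha_\eta})\ge\la(K_{\alpha_\eta})-\la(K^\eta\sm K^\xi)
>\la(J)-3\varepsilon>r .
\]
So the second pair is forced to be a condition as well. Thus $q$ extends
$p_\eta$ and $p_\xi$, and it forces $K_{\alpha_\xi}\su K_{\alpha_\eta}$.

Now suppose that the lemma fails for some $S\in V[G]$, and let $\delta=\sup S$.
Work in $V[G_\delta]$. The rest of the iteration is Knaster, being a finite
support iteration of Knaster posets. Let $p$ force that $\dot S$ is a
counterexample with supremum $\delta$. Choose an increasing sequence
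$(\alpha_\xi)_{\xi<\om_1}$ cofinal in $\delta$ and conditions $q_\xi\le p$ forcing
$\alpha_\xi\in\dot S$. Uncountably many of the $q_\xi$ are pairwise compatible.
By the first part, two of their indices $\eta<\xi$ satisfy
$K_{\alpha_\xi}\su K_{\alpha_\eta}$. A common extension of $q_\eta$ and $q_\xi$
gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hull}]
Every subfamily of $\{K_\alpha:\alpha\in I\}$ has a countable subfamily with the
same union. Otherwise we could choose, $\om_1$ times, its member of least index
that is not covered by the earlier choices. The indices would increase, and no
chosen set would lie in an earlier one, contrary to Lemma \ref{l:nested}.
Consequently, for every $A\su[0,1]$,
\[
\varphi(A)=[0,1]\sm\bigcup\{K_\alpha:\alpha\in I,\ K_\alpha\cap A=\emptyset\}
\]
is a $G_\delta$ set containing $A$. Clearly $\varphi$ is monotone. If
$\la(\varphi(A))>\la^*(A)$, then $\varphi(A)\sm A$ contains a compact set
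$C_\alpha$ of positive measure. The nonempty set $K_\alpha$ then lies in
$\varphi(A)$ and misses $A$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Part 2 is a special case of Theorem \ref{t:no}.

For part 1, run the iteration of Corollary \ref{c:yes} at the even stages, and
use the odd stages to force with $\Am(C)$ for all compact sets $C$ of positive
measure. These posets are $\om$-linked. They have size $\aleph_1$, because CH
holds in the intermediate models. Every compact set of the final model is coded
in an intermediate one, so bookkeeping reaches it. Hence both the proof of
Corollary \ref{c:yes} and Theorem \ref{t:hull} apply.

For part 3, insert the posets $\Am(C)$ in the same way into the standard finite
support iteration of Knaster posets of length $\kappa$ that forces
$\MA(\text{Knaster})$ and $\cc=\kappa$ (see \cite{KT}), and apply Theorem
\ref{t:hull}.
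\end{proof}

\section{Concluding remarks and open problems}\label{s:end}

We can now compare the two problems of Question \ref{q:main}.

\begin{corollary}
In ZFC, neither of the statements ``$\iN$ has a Borel lifting'' and ``there is
a monotone Borel hull operation'' implies the other.
\end{corollary}

\begin{proof}
In the Cohen model the first holds \cite{CFZ} and the second fails \cite{EM}.
In the model of Theorem \ref{t:main}(3) with $\kappa\ge\aleph_2$ the second
holds, and the first fails by Theorem \ref{t:no}.
\end{proof}

The two constructions also differ in complexity. The hulls are $G_\delta$,
whereas the values of the liftings in Corollary \ref{c:yes} must have unbounded
Borel class, by Lemma \ref{l:rank} and Step 1 of the proof of Theorem
\ref{t:no}.

That step uses no forcing axiom, and it has another consequence. If we extend
$e$ to the regular open algebra of $P$ instead of $\iP(Q^3)$, we get a
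homomorphism $\Phi$ with $U\su\Phi(U)\su\overline U$ for every regular open set
$U$. So a Borel lifting for measure always gives a Borel lifting for category on
the Cantor space.

\begin{question}
Does a Borel lifting for category imply one for measure?
\end{question}

Theorem \ref{t:main} locates the threshold within the linkedness hierarchy, but
it does not characterize the models that have Borel liftings. In particular, our
construction needs $\pp>\aleph_1$.

\begin{question}
Can Lebesgue measure have a Borel lifting when $\cc=\aleph_2$ and all cardinals
of Cicho\'n's diagram other than $\cc$ equal $\aleph_1$? Does it have one in the
Sacks model?
\end{question}

\end{document}
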